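\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{frontmatter}

\title{Spherical Caps and Colorings of the Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Dover and \"{O}zayd\i n, conjectured by Csorba, that $\Hom(C_5,K_n)$ and the Stiefel manifold $V_{n-1,2}$ are homeomorphic as $\Z/2\Z$--spaces. In suitable coordinates the complex bounds a union of products of spherical caps, and a radial rescaling takes the place of equivariant regular neighborhood theory.
\end{abstract}

\end{frontmatter}

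\section{Introduction}

Since Lov\'{a}sz's solution of the Kneser conjecture \cite{L78}, spaces with an involution have been a source of lower bounds for chromatic numbers. In the language of \cite{BK06}, his bound rests on the fact that the $n$--colorings of an edge form a sphere. Babson and Kozlov \cite{BK07} obtained a similar bound from the colorings of an odd cycle. This note is about the space formed by the colorings of the pentagon.

A \textbf{multimorphism} $\phi$ from a graph $\Gamma$ to the complete graph $K_n$ gives each vertex $v$ a nonempty set of colors $\phi(v) \subseteq \{1,\ldots,n\}$, with adjacent vertices receiving disjoint sets. The complex $\Hom(\Gamma,K_n)$ has one cell for each $\phi$, namely the product of the simplices spanned by the sets $\phi(v)$. If $I$ is an independent set of vertices, the \textbf{small model} $\Hom_I(\Gamma,K_n)$ is formed by those cells of $\Hom(\Gamma \setminus I,K_n)$ that are restrictions of multimorphisms on $\Gamma$.

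Let $P_4$ be the path with consecutive vertices $1,2,3,4,5$, and let $C_5$ be the cycle obtained by adding the edge $\{1,5\}$. The group $G = \Z/2\Z$ acts on both graphs by $v \mapsto 6-v$. It therefore acts on their complexes, and on their small models for $I = \{3\}$. It also acts, by $(x,y) \mapsto (y,x)$, on
\begin{equation*}
N := \{(x,y) \in S^{n-2} \times S^{n-2} \mid x \cdot y \geq 0\}
\end{equation*}
and on the boundary of $N$, the \textbf{Stiefel manifold} $V_{n-1,2}$, which is given by $x \cdot y = 0$. We assume $n \geq 3$ throughout.

Csorba \cite{C05} conjectured that $\Hom(C_5,K_n)$ is $G$--homeomorphic to $V_{n-1,2}$, and he and Lutz \cite{CL06} determined the homeomorphism type for $n \leq 5$. Schultz \cite{S08} used regular neighborhoods to obtain a homeomorphism for all $n$, and he proved the equivariant statement up to homotopy. Dover and \"{O}zayd\i n \cite{DO13} settled the full conjecture in the following stronger form.

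\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item[(i)] $\Hom_{\{3\}}(P_4,K_n)$ is a piecewise-linear (PL) manifold of dimension $2n-4$, and its boundary is $\Hom_{\{3\}}(C_5,K_n)$.
\item[(ii)] There is a $G$--homeomorphism from $\Hom_{\{3\}}(P_4,K_n)$ onto $N$ that takes $\Hom_{\{3\}}(C_5,K_n)$ onto $V_{n-1,2}$.
\item[(iii)] $\Hom(C_5,K_n)$ is $G$--homeomorphic to $\Hom_{\{3\}}(C_5,K_n)$, and hence to $V_{n-1,2}$.
\end{enumerate}
\end{maintheorem}

To our knowledge, theirs is the only earlier proof. It determines the links in $\Hom_{\{3\}}(P_4,K_n)$ and collapses this complex onto the diagonal of $S^{n-2} \times S^{n-2}$ by discrete Morse theory. To conclude, it develops equivariant versions of the theorems of \cite{RS82} on collars, shellings and regular neighborhoods.

We construct the homeomorphisms directly. The colorings of an edge can be placed on a round sphere in such a way that those avoiding the color $i$ at a given endpoint fill a cap $U_i$ smaller than a hemisphere. The interiors of these caps cover the sphere, and $\Hom_{\{3\}}(P_4,K_n)$ becomes $\bigcup_i U_i \times U_i$. When two distinct points of such a cap move toward their midpoint, they enter the interior of the cap and stay there. So this union is star-shaped about the diagonal, and rescaling each ray turns it into $N$. The only topological fact we need is that a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.

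The setting comes from the earlier papers. Small models are due to Csorba \cite{C05}. Schultz \cite{S08} introduced the ideas of comparing a complex with its small model one color at a time, and of viewing the small model as the boundary of a neighborhood in a product of spheres. Our Lemma \ref{small} is a version in coordinates of the first of these. The choice $I = \{3\}$, the use of $P_4$, and the realization $E$ of $\Hom(K_2,K_n)$ below are taken from \cite{DO13}. Radial rescaling of star-shaped sets is classical. What we add is the description by caps, together with explicit formulas for (i) and (iii). No result of the earlier papers is assumed.

Section 2 introduces coordinates and compares $\Hom(C_5,K_n)$ with its small model. Section 3 contains the argument with caps. In Section 4 we write down PL charts and complete the proof.

\section{Notation and Basics}

For $z \in \R^n$ we write $\sigma(z)$ for the sum of the coordinates, $\max z$ and $\min z$ for the largest and smallest coordinates, and $\|z\|$ for the Euclidean norm. The vector with all coordinates equal to $1$ is $\one$, and $z \wedge z'$ is the coordinatewise minimum. Two nonnegative vectors $z, z'$ are \textbf{disjoint} if $z \wedge z' = 0$, that is, if their supports are disjoint. Every vector $z$ is uniquely a difference $z^+ - z^-$ of disjoint nonnegative vectors. We put
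\begin{equation*}
\mu(z,z') := \max_i \, \min(z_i,z'_i).
\end{equation*}

In barycentric coordinates, a point of $\Hom(\Gamma,K_n)$ is a family of nonnegative vectors $f_v \in \R^n$ with $\sigma(f_v) = 1$, such that adjacent vertices carry disjoint vectors. Their supports form the multimorphism of the smallest cell containing the point. Taking the difference of the two vectors identifies $\Hom(K_2,K_n)$ with the polyhedron
\begin{equation*}
E := \{x \in \R^n \mid \sigma(x^+) = \sigma(x^-) = 1\}.
\end{equation*}
Thus $(x,y) = (f_1 - f_2,\, f_5 - f_4)$ is a PL homeomorphism from $\Hom(P_4 \setminus \{3\},K_n)$ onto $E \times E$, under which $G$ exchanges $x$ and $y$.

The color $i$ is available for the vertex $3$ exactly when it lies outside the supports of $f_2 = x^-$ and $f_4 = y^-$, that is, when $\min(x_i,y_i) \geq 0$. The edge $\{1,5\}$ requires $x^+$ and $y^+$ to be disjoint, that is, $\mu(x,y) \leq 0$. Therefore $\Hom_{\{3\}}(P_4,K_n)$ and $\Hom_{\{3\}}(C_5,K_n)$ are identified, respectively, with
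\begin{equation}\label{KL}
\begin{split}
K &:= \{(x,y) \in E \times E \mid \mu(x,y) \geq 0\}, \\
L &:= \{(x,y) \in E \times E \mid \mu(x,y) = 0\}.
\end{split}
\end{equation}

These conditions involve only the signs of the coordinates, so we are free to change the shape of $E$. For a vector $z$ with both a positive and a negative coordinate, define
\begin{equation*}
\nu(z) := \frac{z^+}{\sigma(z^+)} - \frac{z^-}{\sigma(z^-)} \in E.
\end{equation*}
The map $\nu$ is continuous, and its fiber over $e \in E$ is $\{se^+ - te^- \mid s,t > 0\}$. Hence $\nu$ restricts to a homeomorphism onto $E$ on any compact subset of its domain that meets each fiber exactly once. Since $\nu$ preserves the sign ($+$, $0$ or $-$) of every coordinate,
\begin{equation}\label{sign}
\mu(\nu(z),\nu(z')) \text{ has the same sign as } \mu(z,z').
\end{equation}

\begin{lemma}\label{small}
$\Hom(C_5,K_n)$ is $G$--homeomorphic to $L$.
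\end{lemma}

\begin{proof}
Let $T$ be the space of all $5$--tuples $(f_1,\ldots,f_5)$ of nonnegative vectors that are disjoint along each edge of $C_5$. The formulas
\begin{equation*}
p = f_1 - f_2 + f_3, \qquad q = f_5 - f_4 + f_3
\end{equation*}
define a homeomorphism $T \rightarrow \R^n \times \R^n$ with inverse
\begin{equation}\label{inverse}
f_2 = p^-, \quad f_4 = q^-, \quad f_3 = p^+ \wedge q^+, \quad f_1 = p^+ - f_3, \quad f_5 = q^+ - f_3.
\end{equation}
Indeed, on $T$ the vector $f_2$ is disjoint from $f_1 + f_3$, the vector $f_4$ is disjoint from $f_5 + f_3$, and $f_1 \wedge f_5 = 0$; these facts give (\ref{inverse}). Conversely, for any $(p,q)$ the vectors in (\ref{inverse}) are nonnegative and satisfy $f_1,f_3 \leq p^+$, $f_5,f_3 \leq q^+$ and $f_1 \wedge f_5 = 0$. So they form a point of $T$, and it maps to $(p,q)$.

Let $X \subset T$ be the compact set defined by
\begin{equation*}
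\max f_2 = \max f_3 = \max f_4 = 1, \qquad \max (f_1 + f_3) = \max (f_5 + f_3) = 2.
\end{equation*}
On $X$ no $f_v$ is zero, so dividing each $f_v$ by $\sigma(f_v)$ gives a continuous map $X \rightarrow \Hom(C_5,K_n)$. It is bijective, because a point of $\Hom(C_5,K_n)$ is brought into $X$ by exactly one choice of five positive scale factors. The first three equations determine the factors of $f_2$, $f_3$ and $f_4$. After these vectors are rescaled, the factor of $f_1$ is the minimum of $(2 - (f_3)_i)/(f_1)_i$ over the support of $f_1$, and similarly for $f_5$. So $X$ is homeomorphic to $\Hom(C_5,K_n)$.

By (\ref{inverse}), the equations of $X$ say that $\min p = \min q = -1$, $\max p = \max q = 2$ and $\mu(p,q) = 1$. Equivalently, $p - \one$ and $q - \one$ lie in
\begin{equation*}
Z := \{z \in \R^n \mid \max z = 1, \; \min z = -2\}
\end{equation*}
and $\mu(p - \one, q - \one) = 0$. The compact set $Z$ meets each fiber of $\nu$ exactly once. By (\ref{sign}), the map $(p,q) \mapsto (\nu(p - \one), \nu(q - \one))$ is therefore a homeomorphism from $X$ onto $L$. The reflection of $C_5$ preserves $X$ and exchanges $p$ and $q$, so both homeomorphisms are equivariant.
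\end{proof}

\section{Star-Shaped Neighborhoods}

We identify $\R^{n-1}$ with the hyperplane $W := \{x \in \R^n \mid \sigma(x) = 0\}$ and write $S = S^{n-2}$ for its Euclidean unit sphere.

\begin{lemma}\label{round}
Every $x \in S$ satisfies $\max x > \frac{1}{n}$, and $h(x) := \nu(x - \frac{1}{n}\one)$ defines a homeomorphism $h \colon S \rightarrow E$.
\end{lemma}

\begin{proof}
Subtracting $\frac{1}{n}\one$ carries $S$ onto
\begin{equation*}
S' := \{z \in \R^n \mid \sigma(z) = -1, \; \|z\|^2 = 1 + \tfrac{1}{n}\}.
\end{equation*}
Each $z \in S'$ has a negative coordinate. It also has a positive one, since otherwise $\|z\| \leq \sum_i |z_i| = 1$. This proves the first claim and shows that $\nu$ is defined on $S'$.

For $e \in E$, the vector $se^+ - te^-$ lies in $S'$ if and only if $t = s + 1$ and
\begin{equation*}
s^2 \|e^+\|^2 + (s+1)^2 \|e^-\|^2 = 1 + \tfrac{1}{n}.
\end{equation*}
The left side is strictly increasing and unbounded for $s \geq 0$, and its value at $s = 0$ is $\|e^-\|^2 \leq 1$. So there is exactly one solution $s > 0$, and $S'$ meets each fiber of $\nu$ exactly once.
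\end{proof}

By (\ref{sign}), the $G$--homeomorphism $h \times h$ carries
\begin{equation*}
\begin{split}
K' &:= \{(x,y) \in S \times S \mid \mu(x,y) \geq \tfrac{1}{n}\}, \\
L' &:= \{(x,y) \in S \times S \mid \mu(x,y) = \tfrac{1}{n}\}
\end{split}
\end{equation*}
onto $K$ and $L$, respectively. Note that $K' = \bigcup_i U_i \times U_i$, where the sets $U_i := \{x \in S \mid x_i \geq \frac{1}{n}\}$ are the caps of the introduction.

\begin{prop}\label{radial}
There is a $G$--homeomorphism from $N$ onto $K'$ that takes $V_{n-1,2}$ onto $L'$.
\end{prop}

\begin{proof}
Neither $N$ nor $K'$ contains an antipodal pair, since $x \cdot (-x) < 0$ and $\mu(x,-x) \leq 0$. The space of pairs in $S \times S$ that are not antipodal is homeomorphic to $\{(u,v) \in S \times W \mid u \cdot v = 0\}$, by the mutually inverse formulas
\begin{equation*}
(u,v) = \frac{(x + y, \, x - y)}{\|x + y\|}, \qquad (x,y) = \frac{(u + v, \, u - v)}{\sqrt{1 + \|v\|^2}}.
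\end{equation*}
We work in the coordinates $(u,v)$, in which $G$ acts by $(u,v) \mapsto (u,-v)$. Since $x \cdot y = (1 - \|v\|^2)/(1 + \|v\|^2)$, the sets $N$ and $V_{n-1,2}$ are given by $\|v\| \leq 1$ and $\|v\| = 1$. Since $\min(u_i + v_i, u_i - v_i) = u_i - |v_i|$, the sets $K'$ and $L'$ are given by $F \geq 0$ and $F = 0$, where
\begin{equation*}
F(u,v) := \max_i \, (u_i - |v_i|) - \tfrac{1}{n}\sqrt{1 + \|v\|^2}.
\end{equation*}

Fix $(u,w)$ with $\|w\| = 1$, and consider $F(u,tw)$ for $t \geq 0$. It is strictly decreasing in $t$, because the maximum does not increase and the square root strictly increases. It is positive at $t = 0$ by Lemma \ref{round}, and negative at $t = n$ because $\max u \leq 1$. Hence it has a unique zero $r(u,w)$, with $0 < r(u,w) < n$. The point $(u,tw)$ lies in $K'$ exactly when $t \leq r(u,w)$, and in $L'$ exactly when $t = r(u,w)$.

The graph of $r$ is the zero set of a continuous function on $V_{n-1,2} \times [0,n]$, so it is compact. Its projection to $V_{n-1,2}$ is then a homeomorphism, so $r$ is continuous. Also $r(u,-w) = r(u,w)$, since $F$ is even in $v$. Therefore
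\begin{equation*}
(u,tw) \mapsto (u, \, t\,r(u,w)\,w) \qquad (\|w\| = 1, \; 0 \leq t \leq 1)
\end{equation*}
is an equivariant bijection from $N$ onto $K'$ taking $V_{n-1,2}$ onto $L'$. It is continuous where $t > 0$ because $r$ is continuous, and at the points $(u,0)$ because $r$ is bounded. As $N$ is compact, it is a homeomorphism.
\end{proof}

\section{Main Results}

It remains to treat the PL structure. Recall that any function built from affine functions by taking linear combinations, maxima and minima is PL.

\begin{prop}\label{pl}
$K$ is a PL manifold of dimension $2n-4$ with boundary $L$.
\end{prop}

\begin{proof}
Fix $(a,b) \in K$, and choose $j$ and $k$ with $a_j > 0 > a_k$. Deleting the coordinates $j$ and $k$ is a PL homeomorphism from the neighborhood $\{x \in E \mid x_j > 0 > x_k\}$ of $a$ onto the open set
\begin{equation*}
\{\xi \in \R^{n-2} \mid \sigma(\xi^+) < 1, \; \sigma(\xi^-) < 1\}.
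\end{equation*}
Its inverse restores $x_j = 1 - \sigma(\xi^+)$ and $x_k = \sigma(\xi^-) - 1$. Doing the same at $b$, we obtain PL coordinates $w \in \R^{2n-4}$ on $E \times E$ near $(a,b)$. They include every $x_i$ and every $y_i$ that vanishes at $(a,b)$.

If $(a,b) \notin L$, then $\mu > 0$ near $(a,b)$, so these coordinates show that $(a,b)$ is an interior point of $K$.

Suppose that $(a,b) \in L$, so that $\mu(a,b) = 0$. Near $(a,b)$, only the indices $i$ with $\min(a_i,b_i) = 0$ contribute to the maximum defining $\mu$. For such an index, $\min(x_i,y_i)$ can be replaced near $(a,b)$ by $x_i$ if $b_i > 0$, and by $y_i$ if $a_i > 0$. The resulting expression involves only coordinates that vanish at $(a,b)$. Thus $\mu$ agrees near $(a,b)$ with a function $m \colon \R^{2n-4} \rightarrow \R$ that is a maximum of minima of coordinates of $w$. Any such function satisfies
\begin{equation*}
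m(w + t\one) = m(w) + t \qquad (t \in \R).
\end{equation*}
It follows that the PL maps
\begin{equation*}
w \mapsto w + (m(w) - w_1)\one \qquad \text{and} \qquad w \mapsto w - (m(w) - w_1)\one
\end{equation*}
both preserve $m(w) - w_1$, and so are inverse to each other. The first of them gives a new PL chart of $E \times E$ at $(a,b)$ whose first coordinate is $\mu$. By (\ref{KL}), in this chart $K$ is a closed half-space and $L$ is its bounding hyperplane.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The identification of the two small models with $K$ and $L$ in (\ref{KL}) is PL and equivariant, so (i) is Proposition \ref{pl}. Proposition \ref{radial} and Lemma \ref{round} give $G$--homeomorphisms of pairs
\begin{equation*}
(N, V_{n-1,2}) \longrightarrow (K',L') \xrightarrow{\; h \times h \;} (K,L),
\end{equation*}
which proves (ii). Part (iii) follows from Lemma \ref{small} and (ii).
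\end{proof}

Every homeomorphism in Sections 2 and 3 commutes with permutations of the $n$ coordinates. Parts (ii) and (iii) therefore hold for the product of $G$ with the symmetric group on the colors, which acts on $\R^{n-1} = W$ by permuting coordinates. Dover and \"{O}zayd\i n \cite{DO13} also ask whether the homeomorphism between $\Hom(C_5,K_n)$ and $V_{n-1,2}$ can be made equivariant for the full dihedral group of the pentagon. Our construction, like theirs, singles out the vertex $3$, and it does not answer that question.

\end{document}
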